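# The sharp threshold for uniform discreteness of complex spectra

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let γ be non-real with |γ|>1, and let m be a positive integer. The *spectrum* of γ is

$$X^m(\gamma)=\Big\{\sum_{j=0}^n a_j\gamma^j:\ n\ge0,\ a_j\in\{0,\dots,m\}\Big\}.$$

It is *uniformly discrete* if the distances between its distinct points are bounded away from zero. The number γ is *complex Pisot* if it is an algebraic integer whose conjugates other than $\gamma,\bar\gamma$ lie in the open unit disc.

**Previous results.** For a real base 1<β<m+1, Feng [Fe], building on Akiyama and Komornik [AK], proved that the spectrum is uniformly discrete exactly when β is Pisot. Zaïmi [Za] proved that a non-real γ is complex Pisot exactly when $X^m(\gamma)$ is uniformly discrete for *all* m.

For a single m, Theorem 1.1 of Hejda and Pelantová [HP] states:

1. If m<|γ|²−1, then $X^m(\gamma)$ is not relatively dense.
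2. If m>|γ|²−1 and γ is transcendental, then $X^m(\gamma)$ is not uniformly discrete (credited there to Zaïmi).

Their Question C asks for the complex analogue of Feng's theorem. In particular, it asks whether "transcendental" can be replaced by "not complex Pisot". Later work treats the sufficiency of the Pisot condition [FP, Ba], relative density [HMV], and real factors [BM]. To my knowledge, the question has remained open.

**New results.** The answer is negative, and we determine the asymptotically correct threshold. Put

$$N=|\gamma|^2,\qquad t=2|\operatorname{Re}\gamma|,\qquad \psi(t)=\max\{0,\,t-t^2\}.$$

**Theorem 1.**

**(a)** For every ε>0 there is m₀ such that, whenever m≥m₀ and

$$N\le m+1-\psi(t)-\varepsilon,$$

the set $X^m(\gamma)$ is uniformly discrete if and only if γ is complex Pisot.

**(b)** The term ψ cannot be reduced. Let 0<t₀<1 and 0<δ₀<ψ(t₀). For all large m there is a non-real quartic algebraic integer $\gamma_m$, not complex Pisot, such that $X^m(\gamma_m)$ is uniformly discrete and

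$$2\operatorname{Re}\gamma_m\to t_0,\qquad m+1-|\gamma_m|^2\to\delta_0.$$

An explicit counterexample to the proposed analogue is m=5 with γ a non-real root of x⁴+5x²+3x−4.

**(c)** For every m and γ, the equivalence in (a) holds if m>N+t.

Since max ψ=1/4, parts (a) and (b) give the following.

**Corollary.** As m→∞,

$$\inf\{|\gamma|^2:\ \gamma\text{ is not complex Pisot and }X^m(\gamma)\text{ is uniformly discrete}\}=m+\tfrac34+o(1).$$

The proof gives no explicit m₀, and (a) does not decide the parameters within ε of the critical curve.

Theorem 4.1 of [HP] identifies certain spectra with cut-and-project sets, assuming that 1/γ′ has Property (F). As a complement, we remove that assumption for large alphabets, which answers their Question A.

**Theorem 2.** Let γ be any cubic complex Pisot unit with real conjugate γ′>0, and let z↦z′ be the corresponding embedding of ℚ(γ). For all sufficiently large m,

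$$X^m(\gamma)=\{z\in\mathbb Z[\gamma]:0\le z'<m/(1-\gamma')\}.$$

**Method and credit.** To prove (a), we use a conjugate of modulus at least 1 to produce many distinct bounded orbits. We deduce that the closure of the difference set contains a line, and show that this contradicts uniform discreteness.

Choosing signs according to a conjugate is an idea from [EK, AK]. The count of scales in §7 is in the spirit of Furstenberg's microsets and of [Ho]. The maximal cluster argument in §8 comes from [Fe], where it is credited to Feng and Lau. Coordinates like those of §2 are standard; see [Es].

## 2. Paths

The "if" assertions of Theorem 1 are Zaïmi's, so we prove only their converses.

Write $X=X^m(\gamma)$ and Y=X−X. Then Y consists of the values at γ of the integer polynomials of height at most m, and X is uniformly discrete exactly when 0 is isolated in Y. Replacing γ by −γ leaves Y unchanged, so we assume $t=\gamma+\bar\gamma\ge0$. Put f(x)=x²−tx+N, and note that t<2√N.

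For real x,y write $[x,y]=y-\bar\gamma x$. These are real coordinates on ℂ, and

$$\gamma[x,y]+a=[y,u],\qquad\text{where } a=Nx-ty+u.$$

A *path* from $z=[u_{-2},u_{-1}]$ is a real sequence $u_0,\dots,u_{n-1}$ whose *digits*

$$a_j=Nu_{j-2}-tu_{j-1}+u_j$$

are integers. Each entry is thus prescribed modulo 1 by the preceding ones. The path is *admissible* if all $|a_j|\le m$. Its *endpoint* is

$$[u_{n-2},u_{n-1}]=\gamma^nz+P(\gamma),\qquad P(x)=\sum_{j=0}^{n-1}a_jx^{n-1-j}.$$

So Y is the set of endpoints of admissible paths from 0. For fixed p≠0, substituting the definition of the digits gives

$$P(p)=f(p)\,p^{n-3}\sum_{j=0}^{n-1}u_jp^{-j}+p^{n}c(z)+O(|u_{n-2}|+|u_{n-1}|),\tag{1}$$

where c(z) does not depend on the path and c(0)=0.

## 3. Proof of Theorem 1(c)

Suppose that m>N+t and X is uniformly discrete. Fix signs $s_0,s_1,\ldots\in\{\pm1\}$. For each n take the path of length n from 0 with

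$$s_i\,u_{n-1-i}\in(0,1]\qquad(0\le i<n),$$

and let $P_n$ be its polynomial.

A path from 0 with entries in [−1,1] is admissible, since N+t+1<m+1. This applies to each of our paths. It also applies to the difference of any two, after padding the shorter one with initial zeros.

The bounded numbers $P_n(\gamma)$ therefore differ by elements of Y, so they take only finitely many values. Since $P_n$ has degree n−1 and leading coefficient ±1, γ is an algebraic integer.

Suppose that $p\ne\gamma,\bar\gamma$ is a conjugate with |p|≥1. Choose the signs so that $s_i\operatorname{Re}p^i\ge0$. The numbers $P_n(p)$ also take finitely many values, so by (1) the sums

$$\sum_{i<n}|u_{n-1-i}|\,|\operatorname{Re}p^i|$$

are bounded in n.

If |p|>1, this is false, because |u₀|=1 and $\operatorname{Re}p^{n-1}$ is unbounded.

If |p|=1, note that every nonempty initial segment of a path ends in Y∖{0}. Hence $\max(|u_{j-1}|,|u_j|)$ is bounded below by a positive constant. As p is not a root of unity, $\min(|\operatorname{Re}p^i|,|\operatorname{Re}p^{i+1}|)$ does not tend to 0. The sums are again unbounded. ∎

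## 4. Proof of Theorem 1(b)

**Lemma 3.** Let m≥2, and suppose that an integer polynomial factors as

$$q(x)=x^4+mx^2+kx-l=(x^2-tx+N)(x^2+tx-\beta),\qquad t,\beta\in(0,1),$$

so that N=m+t²+β. Suppose also that

$$M:=\frac m{N-t-1}<\min(\beta+t,\ 2-t).$$

Then a non-real root γ of q is quartic and not complex Pisot, and $X^m(\gamma)$ is uniformly discrete.

*Proof.* We have M>1, so β+t>1. The second factor thus has one root in (−2,−1) and one in (0,1). Neither these roots nor their product is an integer. Hence q is irreducible, and γ is not complex Pisot.

Consider an admissible path from 0 whose endpoint has both coordinates in [−1,1]. If an entry $u_j$ of largest modulus has $|u_j|>1$, then the digit $a_{j+2}$ gives $N|u_j|\le m+(t+1)|u_j|$. So all entries have modulus at most M.

We claim that the path is a concatenation of blocks (0) and ±(1,t,−β), followed by at most two further entries from {±1, ±t, ±(t−1)}.

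The sequence (1,t,−β,0,0,…) has the integer digits 1,0,m,k,−l,0,…. Suppose the entries before position i form complete blocks. Continuing them by zeros then gives a path. Subtracting it from ours shows that $u_i\in\mathbb Z$ and, if $u_{i+1}$ exists, that $u_{i+1}\equiv tu_i\pmod 1$.

Thus $u_i\in\{0,\pm1\}$, and by symmetry it suffices to treat $u_i=1$. The bound M forces $u_{i+1}\in\{t,t-1\}$. If $u_{i+2}$ exists, it equals $a_{i+2}-N+tu_{i+1}$.

- If $u_{i+1}=t-1$, then $u_{i+2}\le-\beta-t<-M$, which is impossible.
- If $u_{i+1}=t$, then $u_{i+2}\in\{-\beta,-\beta-1,\dots\}$, so $u_{i+2}=-\beta$.

The claim follows by induction. Hence only finitely many points of Y have both coordinates in [−1,1], and 0 is isolated in Y. ∎

Given t₀ and δ₀, put β₀=1−t₀²−δ₀, which lies in (1−t₀,1). Take k=⌊mt₀⌋ and l=⌊mβ₀⌋. Then q/m tends locally uniformly to x²+t₀x−β₀, so q has two real roots tending to the roots of this polynomial. They give a factorization as in Lemma 3 with t→t₀ and β→β₀. Since M→1, the lemma applies for large m. Finally, m+1−N=1−t²−β→δ₀.

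For x⁴+5x²+3x−4, sign changes locate the real roots in (−1.084,−1.083) and (0.626,0.627). Therefore

$$0.456<t<0.458,\qquad 0.677<\beta<0.680,\qquad 5.884<N<5.890.$$

So M<1.13<min(β+t, 2−t), and Lemma 3 applies with N<6=m+1. ∎

## 5. Theorem 1(a): preliminaries

We may assume ε<1/2. Part (c) covers N≤m−2√m, so we may assume that N is large. Uniform discreteness passes to smaller alphabets, so after decreasing m if necessary we may assume

$$\psi(t)+\varepsilon\le\delta\le2,\qquad\text{where }\delta=m+1-N.\tag{2}$$

Throughout, N≥10⁴. **Suppose, for a contradiction, that X is uniformly discrete and γ is not complex Pisot.** Put

$$K=\Big\{\sum_{j\ge1}a_j\gamma^{-j}:a_j\in\{0,\dots,m\}\Big\}.$$

**Lemma 4.** The number γ is an algebraic integer, its conjugates other than $\gamma,\bar\gamma$ have modulus less than 3, and K is connected.

*Proof.* There are (m+1)ⁿ polynomials of degree less than n with coefficients in {0,…,m}. Their values at γ lie in a disc containing O(Nⁿ) points of X. Since m+1>N, two of the values coincide for large n. So γ is a root of a nonzero integer polynomial q of height at most m.

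Write q=fh, and let M be the largest modulus of a coefficient of h. Comparing coefficients gives NM≤m+(t+1)M, so M<2. The common leading coefficient of q and h is therefore ±1. By Cauchy's bound, the roots of h have modulus less than 3.

Dividing q(γ)=0 by its leading term gives 1∈K−K. So consecutive pieces in $K=\bigcup_{a=0}^m\gamma^{-1}(K+a)$ meet. By Hata's criterion [Ha], a self-similar set is connected if the intersection graph of its first-level pieces is connected. ∎

Let p have the largest modulus among the conjugates other than $\gamma,\bar\gamma$, and put ρ=1/p. Then 1/3≤|ρ|≤1.

Let τ be the fractional part of t, and put

$$\sigma=\min(\tau,1-\tau),\qquad \eta=\frac{t+10}N,\qquad \mu=\frac{1+t\sigma}N.$$

From t<2√N we get

$$\mu\le\eta<\tfrac1{40},\qquad t\eta\le5,\qquad \eta^2\le5\mu,\qquad \eta\sigma\le5\mu.$$

Define the compact set

$$C=\{[x,y]:\ |Nx-ty|\le N-3,\ |y|\le1-\eta\}.$$

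It contains every [x,y] with |x|,|y|≤1−η. A *move* is an admissible path of length between 1 and 5 that starts and ends in C and has entries of modulus at most 2.

Integer digits of modulus at most N are admissible, because N<m+1. This gives three facts.

- A path from C with entries of modulus at most 1−η is admissible and stays in C. In particular, each z∈C has a *central path* $e_0,e_1,\dots$ with $|e_j|\le1/2$.
- If $|e_j|\ge\eta$, then $e_0,\dots,e_{j-1}$ can be continued by an entry of either sign with modulus in $[|e_j|,1-\eta]$. We call this a *free step*.
- If a path from C has |u₀|≤1+η and |u₁|≤2, then its first two digits are admissible. Indeed |a₀|≤N−1 and |a₁|≤N(1−η)+t(1+η)+2≤N−3.

## 6. Steering

For w∈ℂ put $c_j=\operatorname{Re}(w\rho^j)$. The *gain* of a move is $\sum u_jc_j$. Replacing (z,w) by (−z,−w) negates the moves from z and preserves their gains.

This section uses only (2) and 1/3≤|ρ|≤1.

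**Lemma 5.** If z∈C and |w|=1, some move from z has gain at least −20μ.

*Proof.* Assume c₀≥0. If e₀≥−20μ, use the move (e₀). If e₀≤−η, use a free step.

Otherwise −η<e₀<−20μ, which forces σ<1/20. Put u₀=1+e₀, and choose u₁≡e₁+t (mod 1) in [−σ−η, 1−σ−η). Then

$$0\le Nu_0-tu_1\le N-20(1+t\sigma)+t\sigma+5\le N-3,$$

so (u₀,u₁) is a move.

Suppose |e₁|≥η. If |c₁|≤c₀, this move gains at least (1−η)(c₀−|c₁|)≥0. If |c₁|>c₀, then e₀ followed by a free step gains at least η(|c₁|−c₀)≥0.

Suppose |e₁|<η. Then u₁=e₁±σ, and the move gains at least c₀/2−(σ+η). If this is negative, the move (e₀) gains at least −2η(σ+η)≥−20μ. ∎

**Proposition 6.** If N is sufficiently large in terms of ε, there is a bounded measurable function G on the unit circle, with positive mean, that has the following property. Extend G by G(rw)=rG(w) for r>0. For each z∈C and w≠0, some move from z, of length ℓ say, has gain at least $\sum_{j<\ell}G(w\rho^j)$.

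*Proof.* Suppose this fails along a sequence of parameters (N,t,m,ρ) with N→∞. Pass to a subsequence so that the finitely many quantities used below that depend only on these parameters converge, possibly to infinity. A star denotes a limit.

We shall define a fixed bounded, piecewise continuous function g on the circle, with positive mean, and prove the following.

**Claim.** Fix w on the circle outside a finite exceptional set. Along any subsequence of parameters, and for any choice of points z∈C, there is a further subsequence on which either

- **(i)** there are moves from z with gain/μ→∞, or
- **(ii)** the move (e₀) has gain/μ≥g(w)−o(1).

This suffices. Extend g homogeneously, and for |w|=1 put

$$D(w)=\min\Big\{0,\ \inf_{z\in C}\ \max_{\text{moves from }z}\Big(\frac{\text{gain}}\mu-\sum_{j<\ell}g(w\rho^j)\Big)\Big\}.$$

Each D is measurable, since gains are uniformly Lipschitz in w. The functions D are uniformly bounded by Lemma 5, and they tend to 0 almost everywhere by the Claim. So G=μ(g+D) eventually has positive mean. Since D≤0, it has the required property, a contradiction.

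In proving the Claim we pass to further subsequences freely. We exclude those w for which $\operatorname{Re}(w\rho_*^j)=0$ for some j≤4.

**Step 1: a large central entry gives (i).** Suppose $|e_j|/\mu\to\infty$ for some j≤3, the earlier entries being O(μ). Following the central path for j steps costs O(μ). It therefore suffices to treat j=0 and c₀>0, using at most two steps.

If e₀>0 or |e₀|≥η, one step gains at least |e₀|c₀. Otherwise −η<e₀<0. Then η/μ→∞, and so σ→0.

If |e₁|/η→∞, use e₀ followed by a free step, which gains at least |e₁c₁|−η.

If e₁=O(η), take u₀=1+e₀ and u₁=e₁±σ≡e₁+t. Then t|u₁|=O(Nμ)=o(N|e₀|) and N|e₀|→∞. So this is a move, and its gain is c₀+o(1).

**Step 2: jumps.** We may now assume e₀,…,e₃=O(μ). The integer b=Ne₀−te₁+e₂ satisfies

$$e_0=b/N+o(\mu).\tag{3}$$

Let v=(1,v₁,v₂) or (1,v₁,v₂,v₃) be a path from 0, and let s=±1. The *jump* $u_j=e_j+sv_j$ is a path from z, with gain

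$$s\operatorname{Re}(w\hat v)+O(\mu),\qquad \hat v=\sum v_j\rho^j.$$

This gives the following principle.

**(S)** If v depends only on the parameters, $|\hat v|/\mu\to\infty$, and both signs give moves, then (i) holds.

Here we exclude the two w for which $\operatorname{Re}(w\lim\hat v/|\hat v|)=0$.

Consider jumps of length 3 in which v₁∈{τ,τ−1} stays away from ±1. Put

$$R=\delta+tv_1-sb.$$

The condition for v to be a path is v₂≡R (mod 1). The third digit satisfies sa₂=m+1−R+v₂, which is positive for bounded v₂. So it is admissible exactly when v₂≤R−1.

If R>0, then sb<2+t−tσ, and (3) gives |u₀|≤1+η. The first two digits are then admissible. Consequently:

**(J1)** If lim R≥1, some move gains at least s(c₀+v₁c₁)−o(1).

**(J2)** If 0<lim R<1, the jump with v=(1,v₁,R−1) is a move.

For (J1), if R approaches the integers, take v₂ to be R minus its nearest integer. Otherwise both representatives of R modulo 1 in (−1,1) are allowed and stay away from ±1, and we take one with sv₂c₂≥0.

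**Step 3: the case $\tau_*<1$.** Put B=max(1,tτ−1), so that tτ≤2B. Since τ(1−τ)≤σ≤τ, the limit θ of B/(Nμ) is finite and positive. Define

$$g(w)=\begin{cases}\theta|\operatorname{Re}w|&\text{if }\operatorname{Re}w\cdot\operatorname{Re}\big(w(1+\tau_*\rho_*)\big)\ge0,\\-\theta(2/\tau_*-1)|\operatorname{Re}w|&\text{otherwise.}\end{cases}$$

If $\tau_*=0$, the second alternative never occurs, and g has positive mean. Otherwise put $\varphi=|\arg(1+\tau_*\rho_*)|\le\arcsin\tau_*$. Then $\cos\varphi\ge1-\tau_*^2>0$, and

$$\frac1{2\theta}\int_0^{2\pi}g(e^{i\alpha})\,d\alpha=(1+\cos\varphi)-\Big(\frac2{\tau_*}-1\Big)(1-\cos\varphi)\ge1+\cos\varphi-\tau_*(2-\tau_*)>0.$$

Exclude the zeros of $\operatorname{Re}(w(1+\tau_*\rho_*))$, and let s be its sign. Take v₁=τ. If lim R≥1, then (J1) gives (i). So assume lim R<1.

*Suppose b=0.* Then R=δ+tτ≥ε, and (J2) applies with both signs. Moreover

$$|\hat v|\ge1-\tau-(1-R)=\delta+(t-1)\tau\ge\delta-\psi(t)\ge\varepsilon.$$

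So (S) applies. This is the only place where the term ψ is needed.

*Suppose b≠0.* From R<1 we get sb>tτ−1≥−1, hence sb≥B. If sc₀>0, then (3) gives (ii).

If sc₀<0, then $\tau_*>0$ and sc₁>0. Consider the sign −s and v₁=τ−1, for which R becomes R′=δ−t(1−τ)+|b|. If lim R′≥1, then (J1) gives a gain of at least |c₀|−o(1), so (i) holds. Otherwise

$$|b|<t(1-\tau)+1\le(2/\tau-1)B,$$

and (3) gives (ii).

**Step 4: the case $\tau_*=1$.** Now σ=1−τ→0. Put g(w)=|Re w|/3, and assume c₀>0.

If b≥(1+tσ)/3, then (3) gives (ii). If lim(δ−tσ−b)≥1, then (J1) with s=1 and v₁=−σ gives (i). So assume neither holds. In particular,

$$\delta-1-t\sigma<b<(1+t\sigma)/3.$$

If tσ→0, this forces b=0, and then $\varepsilon\le\delta_*<1$. So (J2) applies with v₁=−σ and both signs. Since $\hat v\to1+(\delta_*-1)\rho_*^2\ne0$, (S) applies.

It remains to treat tσ≥κ for a fixed κ∈(0,1]. Then

$$t\to\infty,\qquad N\mu=o(t),\qquad N\sigma\ge\kappa N/t\ge\kappa t/4.$$

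In particular μ=o(η) and μ=o(σ). Take v₁=1−σ, and let r∈[−1/2,1/2) be congruent to tv₁−N modulo 1. Choose v, depending only on the parameters, as follows.

1. If $r_*\ne0$, take v=(1,1−σ,v₂), where v₂ is the fractional part of r. Its limit α lies in (0,1). The polynomial 1+x+αx² has no zero in the closed unit disc, so $\hat v$ has a nonzero limit.
2. If r→0 and $\rho_*\ne-1$, take v=(1,1−σ,r). Then $\hat v\to1+\rho_*\ne0$.
3. If r→0, $\rho_*=-1$ and r≥−σ/2, take the same v. Then eventually $\operatorname{Re}\hat v=\operatorname{Re}(1+\rho)-\sigma\operatorname{Re}\rho+r\operatorname{Re}\rho^2\ge\sigma/3$.
4. If r→0, $\rho_*=-1$ and r<−σ/2, take v=(1,1−σ,1+r,v₃) with v₃∈[−κ/10,1−κ/10). Then $\hat v=1-v_3+o(1)$ stays away from 0.

In every case $|\hat v|/\mu\to\infty$. We check that both signs give moves.

We have |u₀|≤1+η and sa₂=N−t+o(t), so the first three digits are admissible. For consecutive entries $u_j,u_{j+1}$ with j≥1, we have $v_j\to1$, $v_j\le1-\sigma/2$ and $v_{j+1}\ge-\kappa/10$. Hence

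$$0\le s(Nu_j-tu_{j+1})\le N-\frac{\kappa t}8+\frac{\kappa t}{10}+o(t)\le N-3.$$

The last entry stays away from ±1. Thus the fourth digit, if present, is admissible, and the endpoint lies in C. So (S) applies, and the Claim is proved. ∎

## 7. The closure of Y contains a line

From now on γ and m are fixed, with N large enough for Proposition 6. Constants may depend on them.

For z∈C, let $O_n(z)$ be the set of endpoints lying in C of the admissible paths of length n from z. It is finite and nonempty.

**Lemma 7.** There is A>1 with the following property. For each k≥1 there is n such that, for every z∈C, the set $O_n(z)$ contains $2^k$ points at mutual distances at least $A^{-k}$.

*Proof.* Fix z∈C, a length n, and |w|=1. Concatenate moves from Proposition 6, using $w\rho^j$ for a move that starts at time j. When fewer than five steps remain, finish with the central path. The resulting admissible path ends in C and satisfies

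$$\operatorname{Re}\Big(w\sum_{j<n}u_j\rho^j\Big)\ge\sum_{j<n}G(w\rho^j)-O(|\rho|^n).$$

Let $\bar G>0$ be the mean of G. Averaging over w shows that the set of the sums $\sum u_j\rho^j$ has diameter at least $\bar G\sum_{j<n}|\rho|^j-O(|\rho|^n)$.

Put $H(n)=\sum_{j<n}|p|^j$, which tends to infinity. Since f(p)≠0, equation (1) gives constants κ>0 and n₀ with this property: for n≥n₀, every z∈C has two admissible paths of length n, ending in C, whose values P(p) differ by at least κH(n).

Suppose that from every z∈C there are $2^k$ admissible paths of length n, ending in C, with distinct values P(p). This holds for k=0 and n=1. Take the least n′≥n₀ with

$$\kappa H(n')|p|^n>2mH(n).$$

Follow one of the two paths of length n′, and then one of the $2^k$ paths of length n from its endpoint. The polynomial of the concatenation is $x^nP_1(x)+P_2(x)$, where $|P_2(p)|\le mH(n)$. We therefore obtain $2^{k+1}$ distinct values.

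By the minimality of n′,

$$H(n+n')=H(n)+|p|^nH(n')\le A_1H(n)$$

for a constant A₁. By induction, $2^k$ distinct values are obtained at a length n with $H(n)\le A_1^k$.

The difference y of two of the corresponding endpoints is a nonzero algebraic integer. Its conjugates under the embeddings not sending γ to $\gamma$ or $\bar\gamma$ have modulus at most 2mH(n). Taking the norm gives $1\le|y|^2(2mH(n))^{\deg\gamma-2}$, which proves the lemma. ∎

Let Z be the closure of Y. Since γZ+a⊂Z for integers |a|≤m, we have, for z∈C,

$$z+S\subset Z\quad\Longrightarrow\quad O_n(z)+\gamma^nS\subset Z.\tag{4}$$

**Lemma 8.** The set Z contains a line through an interior point of C.

*Proof.* Put λ=|γ|. For a finite set S and an interval I, let ν(S,I) be the number of integers j∈I for which S meets the annulus $\lambda^{-j-1}<|v|\le\lambda^{-j}$.

*Step 1.* There is c>0 such that, for arbitrarily large L, there is n with the following property: every z∈C has a point $\tilde z\in O_n(z)$ with

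$$\nu\big(O_n(z)-\tilde z,\,[0,L)\big)\ge cL.\tag{5}$$

Indeed, there is a constant Q such that any planar set of diameter d splits into Q parts of diameter at most d/(2λ). Start with the $2^k$ points of Lemma 7, and repeatedly keep a largest part until a single point $\tilde z$ remains. This takes at least k log 2/log Q steps.

A set of diameter d in this chain contains a point whose distance from $\tilde z$ lies in [d/2,d]. These distances decrease by a factor of at least λ at each step, so they belong to distinct annuli. All are at least $A^{-k}$, and only boundedly many exceed 1. This proves (5) with L=⌊k log A/log λ⌋+1 and k large.

*Step 2.* Call a tuple $(S_1,\dots,S_r)$ of finite sets containing 0 *good* if $z+S_1+\dots+S_r\subset Z$ for some z∈C. Its *count* on I is $\sum_i\nu(S_i,I)$. By (4), multiplying all the sets by γ preserves goodness, and it lowers the annulus indices by one. We prove by induction on r:

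> For all n≥0 and L≥1, some good r-tuple has count at least crL on [n,n+L).

The case r=0 holds because 0∈Z∩C. Assume the statement for r, and apply it with L and n from Step 1. By (4) and (5), the tuple

$$\big(\gamma^nS_1,\dots,\gamma^nS_r,\ O_n(z)-\tilde z\big)$$

is good, with base point $\tilde z$, and has count at least c(r+1)L on [0,L).

Now fix n′ and L′, and let L→∞. Each index contributes at most r+1 to the count. By averaging, some interval [n′+iL′, n′+(i+1)L′) with i≥0 has count at least c(r+1)L′−o(1). Counts are integers, so for large L this count is at least c(r+1)L′. Multiplying by $\gamma^{iL'}$ completes the induction.

*Step 3.* Take L=1, fix n≥1, and let r be large. At least cr of the sets $S_i$ contain a vector in the nth annulus. By the pigeonhole principle, $\lceil\lambda^{n+1}\rceil$ of these vectors, taken from different sets, have arguments within 1/n of one another.

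Adding their partial sums to the base point gives points of Z. Letting n→∞ and using compactness, we obtain a segment z+[0,1]ω⊂Z with z∈C and |ω|=1.

Put C₀={[x,y]: |x|,|y|≤1/2}, a compact subset of the interior of C. By (4), two central steps give a segment in Z starting in C₀. Hence Z contains a nondegenerate segment whose midpoint lies in C.

Following the central path from that midpoint gives arbitrarily long segments in Z with midpoints in C₀. A limit of these is the required line. ∎

## 8. End of the proof of Theorem 1(a)

Let Λ⊂Z be a line through an interior point z₀ of C. Let π:ℂ→ℝ be a nonzero real-linear map that is constant on Λ. By Lemma 4, I=π(K) is a compact interval.

The central path from any z∈C is bounded and admissible, so $z=-\sum_{j\ge0}a_j\gamma^{-j-1}\in K-K$. Thus π(z₀) is interior to I−I. We can therefore choose ξ∈K with π(ξ)−π(z₀) in the interior of I.

Let $X_n$ be the set of elements of X given by polynomials of degree less than n. Then

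$$X=\gamma^nX+X_n,\qquad \gamma^nK=X_n+K.$$

Fix a radius larger than $\max_{\zeta\in K}|\zeta|$. By uniform discreteness, among the open discs of this radius there is one, E, containing the largest number of points of X. Let o be its centre, let F=X∩E, and choose k with $F\subset X_k$. For x∈X we have $\gamma^kx+F\subset X$. Maximality gives

$$X\cap(\gamma^kx+E)=\gamma^kx+F\qquad(x\in X).\tag{6}$$

For n>k, choose $x_0\in X_{n-k}$ with $\gamma^{n-k}\xi\in x_0+K$. The point $\xi_n=\gamma^{-n}(\gamma^kx_0+o)$ tends to ξ. Fix n so large that $\pi(\xi_n)-\pi(z_0)\in I$. Then $\xi_n-\zeta\in\Lambda$ for some ζ∈K.

Choose $x\in X_n$ with $\gamma^n\zeta\in x+K$. The open set

$$U=\{y:\ \gamma^ny+x\in\gamma^kx_0+E\}$$

contains $\xi_n-\zeta$, so it contains a segment of Λ.

On the other hand, let y∈Y∩U, say y=x₁−x₂ with x₁,x₂∈X. Then

$$\gamma^nx_1+x\in X\cap\big(\gamma^k(\gamma^{n-k}x_2+x_0)+E\big).$$

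By (6), $\gamma^ny+x\in\gamma^kx_0+F$. Hence Y∩U is finite. Since U is open, Z∩U is finite too. This contradicts Λ⊂Z. ∎

## 9. Proof of Theorem 2

The inclusion ⊂ follows by summing a geometric series.

We first show that every z∈ℤ[γ] with z′>0 is a polynomial in γ with nonnegative integer coefficients. Embed ℤ[γ] as a lattice in ℂ×ℝ by z↦(z,z′).

Since γ is non-real, for some k≥2 the origin is interior to the convex hull of the points $(\gamma/\gamma')^j$, 0≤j≤k. So (0,1) is interior to the cone spanned by the images of $1,\gamma,\dots,\gamma^k$.

The lattice points $\gamma^{-n}z$ tend to infinity in the direction (0,1). Given an integer M, for large n we can therefore write $\gamma^{-n}z$ as a real combination of these generators with all coefficients at least M.

Rounding the coefficients down leaves a remainder that is a lattice point in a fixed bounded set. It is an integer combination of 1, γ, γ² with coefficients bounded independently of M. Taking M large proves the assertion.

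It follows that, for all large m, the set $X^m(\gamma)$ contains the finite set

$$W=\Big\{z\in\mathbb Z[\gamma]:\ 0\le z'<\frac1{\gamma'},\ \ |z|\le1+\frac1{\gamma'(|\gamma|-1)}\Big\}.$$

Take such an m≥1/γ′, and let z∈ℤ[γ] satisfy 0≤z′<m/(1−γ′). Iterate the map

$$z\mapsto(z-a)/\gamma,\qquad a=\min(m,\lfloor z'\rfloor).$$

The conjugate z′ stays nonnegative. As long as a=m, the difference m/(1−γ′)−z′ is multiplied by 1/γ′>1, so eventually z′<m. After that step we always have 0≤z′<1/γ′ and a≤1/γ′.

Since |γ|>1, the orbit then enters W. Reversing the steps shows that $z\in X^m(\gamma)$. ∎
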